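\documentclass[a4paper,10pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{center}
{\LARGE A short proof of Fujisawa's theorem
\medskip\\
on matching extensions in regular graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
Let $M$ be a matching in a regular graph $G$ of even order.
In 2025, Fujisawa gave two sharp sufficient conditions
for $M$ to lie in a perfect matching of $G$.
Each combines a bound on the number of edge-disjoint odd ears of $V(M)$
with a bound on the size of cyclic edge cuts.
We give a short proof of his theorem in its full form,
using only Tutte's theorem.
We take a maximal Tutte set, delete the vertices that it isolates,
and estimate a single degree sum.
The same estimate shows that, in the first of the two conditions,
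only the cuts that separate two odd cycles matter.
\end{abstract}

\section{Introduction}
\label{intro}
All graphs in this note are finite and simple.
An edge set $F$ of a graph $G$ is a \textit{cyclic edge cut}
if at least two components of $G-F$ contain cycles,
and such a cut is \textit{odd-cyclic} if one of these components is non-bipartite.
We write $\lambda_c(G)$ and $\lambda_{oc}(G)$ for the least size of
a cyclic and of an odd-cyclic edge cut, respectively,
with the value $\infty$ when there is no such cut.
A matching \textit{extends} if some perfect matching contains it.
It is a \textit{distance $d$ matching} if every path
between two different edges of it has length at least $d$.
\medskip

For regular bipartite graphs, high cyclic edge-connectivity
is enough to make small matchings extend.

\begin{thm}[Plummer \cite{Pl}]
If $1 \le m \le r-1$, then every matching of size $m$
in an $r$-regular bipartite graph $G$ with $\lambda_c(G) \ge mr-r+1$ extends.
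\label{Pl}
\end{thm}

A larger matching may cover all the neighbors of an uncovered vertex,
so a further hypothesis is needed.
Aldred and Jackson \cite{AJ} handled cubic bipartite graphs
by keeping the edges of the matching far apart,
and this approach was later carried over to all degrees.

\begin{thm}[Aldred, Jackson and Plummer \cite{AJP}]
If $m \ge r \ge 3$, then every distance $3$ matching of size $m$
in an $r$-regular bipartite graph $G$ with $\lambda_c(G) \ge mr-r+1$ extends.
\label{AJP}
\end{thm}

Both statements fail for non-bipartite graphs.
Fujisawa \cite{Fu} found a hypothesis that can take the place of bipartiteness.
For $U \subseteq V(G)$, an \textit{ear} of $U$ is
a path with at least one edge that meets $U$ precisely in its two ends,
or a cycle that meets $U$ in precisely one vertex.
It is called \textit{odd} when its length is odd.

\begin{thm}[Fujisawa {\cite[Theorems 4--7]{Fu}}]
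Let $m \ge 2$ and $r \ge 3$, and let $M$ be a matching of size $m$
in an $r$-regular graph $G$ of even order.
When $m \ge r$, suppose that $M$ is a distance $3$ matching.
Then $M$ extends in each of the following cases:
\begin{itemize}
\item[\textup{(a)}]
$V(M)$ has $mr-\lceil \frac r2 \rceil+1$ edge-disjoint odd ears
and $\lambda_c(G) \ge mr-m+1$;
\item[\textup{(b)}]
$V(M)$ has $mr-r+1$ edge-disjoint odd ears
and $\lambda_{oc}(G) \ge (2m-1)(r-1)$.
\end{itemize}
\label{distance}
\end{thm}

The main theorem of \cite{Fu}, stated below as Theorem \ref{main},
is a refined form of this result,
and its bounds are shown there to be sharp.
Our contribution is a simpler proof of it.
The proof in \cite{Fu}, which is the only earlier one we know,
works with an arbitrary Tutte set and follows the ears
through the components that remain.
We instead bound the number of all the ears at once by one degree sum,
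and the same sum also bounds the relevant edge cuts.
\medskip

Section \ref{proof} contains the proof.
In Section \ref{relation} we compare it with the original,
say which ideas are borrowed, and record two consequences.
\medskip

For an induced subgraph $D$ of $G$, let $\partial(D)$ be
the number of edges with exactly one end in $D$.
The subgraph induced by a vertex set $X$ is $G[X]$,
and a component is \textit{odd} if its order is odd.
The only result that we quote in the proof is Tutte's theorem \cite{Tu}:
if a graph $H$ of even order has no perfect matching,
then $H-S$ has at least $|S|+2$ odd components for some $S \subseteq V(H)$.
We call such a set $S$ a \textit{Tutte set} of $H$.

\section{Proof of the main theorem}
\label{proof}

\begin{thm}[Fujisawa {\cite[Theorem 8]{Fu}}]
Let $m \ge 2$ and $r \ge 3$, let $M$ be a matching of size $m$
in an $r$-regular graph $G$ of even order,
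and let $V(M)$ have $k$ edge-disjoint odd ears.
When $m \ge r$, suppose that every vertex outside $V(M)$
has at most $r-2$ neighbors in $V(M)$.
Then $M$ extends in each of the following cases:
\begin{itemize}
\item[\textup{(i)}]
$k = mr-\lceil \frac r2 \rceil+1$ and $\lambda_c(G) \ge mr-m+\theta$,
where $\theta$ is $1$ if $m$ and $r$ are both even, and $0$ if not;
\item[\textup{(ii)}]
$k = mr-r+1$ and $\lambda_{oc}(G) \ge (2m-1)(r-1)$.
\end{itemize}
\label{main}
\end{thm}

\begin{proof}
Assume that $M$ does not extend.
Take a maximal Tutte set $S$ of $G-V(M)$ and put $X = S \cup V(M)$.
Let $I$ be the set of isolated vertices of $G-X$,
and let $D_1, \ldots, D_q$ be the other odd components,
so that $|I|+q \ge |S|+2$.
Each $D_i$ contains an odd cycle.
Otherwise, adding its smaller partite set $W$ to $S$
would replace $D_i$ by at least $|W|+1$ isolated vertices,
giving a larger Tutte set.
\medskip

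All neighbors of the vertices of $I$ lie in $X$, and $|X| = |S|+2m$. Hence
\[
\sigma := \sum_{x \in X} d_{G-I}(x) = r|X|-r|I| \le r(2m+q-2).
\]
Each odd ear of $V(M)$ splits at its vertices in $X$ into ears of $X$,
one of which is odd.
This one avoids $I$, because an ear of $X$ that meets $I$ has length two.
So $G-I$ contains $k$ edge-disjoint ears of $X$,
and each contributes $2$ to $\sigma$. Thus
\begin{equation}
2k \le r(2m+q-2).
\label{ears}
\end{equation}
Counting instead the edges of $M$ and the edges leaving the $D_i$,
we get $2m+\sum_i \partial(D_i) \le \sigma$, and so
\begin{equation}
\sum_{i=1}^q \bigl(\partial(D_i)-r\bigr) \le 2(mr-m-r).
\label{cuts}
\end{equation}

Suppose that $q \ge 2$.
Then the edges leaving any $D_i$ form an odd-cyclic edge cut,
and $\partial(D_i) > mr-m$ follows.
This is immediate under (ii), and under (i) with $\theta=1$.
Under (i) with $\theta=0$, it holds because
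$\partial(D_i) \equiv r \not\equiv mr-m \pmod 2$.
So every term of the sum in (\ref{cuts}) exceeds $mr-m-r$, which is positive,
and (\ref{cuts}) fails.
Hence $q \le 1$.
Now (\ref{ears}) gives $k \le mr-\frac r2$, which settles case (i).
\medskip

In case (ii), (\ref{ears}) forces $q=1$, so $|I| > |S|$.
By (\ref{cuts}), $\partial(D_1) \le 2mr-2m-r < \lambda_{oc}(G)$,
and therefore $G[X \cup I]$ is a forest.
It has at least $r|I|+m$ edges and at most $2|I|+2m-1$ vertices,
whence $m \ge (r-2)|I|+2 \ge r$.
By hypothesis, every vertex of $I$ then has at least two neighbors in $S$.
But now the forest $G[S \cup I]$ has at least $2|I| > |S \cup I|$ edges,
a contradiction.
\end{proof}

\section{Relationship with the previous proofs}
\label{relation}
The overall plan, an edge count around a Tutte set, is that of \cite{Fu}.
So are the exclusion of two non-bipartite odd components,
including its parity step (Claim 4 there),
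and the idea of finishing case (ii) by finding a cycle outside $D_1$.
Choosing a Tutte set extremally is a standard device
from the Gallai--Edmonds theory (see \cite{LP}).
Luko\v{t}ka and Rollov\'a \cite{LR} combine it with cyclic edge-connectivity
to find perfect matchings that avoid prescribed edges,
and they too single out the case in which the complement of a component is a forest.
\medskip

The saving comes from applying this device to bipartite odd components
and then counting ears in $G-I$.
In \cite{Fu}, one first discards the ears that use an edge of $G[X]$
and marks an edge on each remaining ear.
One then bounds the boundary of each component in terms of its marked edges,
with a separate count over the partite sets of a bipartite odd component (Claim 3).
All of this is replaced by the inequality $2k \le \sigma$.
The preliminary bound $\partial(D) \ge r$ for every odd component $D$ (Claim 1)
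is no longer needed.
Finally, the case analysis that produces a second cycle (Claim 2)
reduces to the two edge counts in our last paragraph.
\medskip

Inequalities (\ref{ears}) and (\ref{cuts}) were derived
without any assumption on connectivity or on neighbors in $V(M)$.
They therefore give case (i) in a slightly stronger form,
in which $\theta$ does not appear.

\begin{cor}
Let $m \ge 2$ and $r \ge 3$, and let $G$ be an $r$-regular graph of even order.
Suppose that $\partial(D) > mr-m$ for every induced subgraph $D$ of odd order
such that neither $D$ nor $G-V(D)$ is bipartite.
Then a matching $M$ of size $m$ extends
whenever $V(M)$ has more than $mr-\frac r2$ edge-disjoint odd ears.
\label{oddodd}
\end{cor}

\begin{proof}
If $M$ does not extend, define $D_1, \ldots, D_q$ as before.
Then $q \ge 2$ contradicts (\ref{cuts}), and $q \le 1$ contradicts (\ref{ears}).
\end{proof}

Theorem \ref{distance} also follows.
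Part (a) is a special case of Corollary \ref{oddodd}.
For part (b), observe that the hypothesis on neighbors in Theorem \ref{main}
is used only for vertices of $I$,
and only after we know that $m \ge r$ and that $G[X \cup I]$ is a forest.
At that point no vertex of $I$ is adjacent to both ends of an edge of $M$.
If $M$ is a distance $3$ matching, each vertex of $I$ thus has
at most one neighbor in $V(M)$.
Since $1 \le r-2$, the proof ends in the same way.

\section{Conclusion}
\label{conclusion}
The bounds in Theorem \ref{main} can be read off from
(\ref{ears}) and (\ref{cuts}) by substituting small values of $q$.
The values $q=0$ and $q=1$ in (\ref{ears}) give
the numbers of ears required in (ii) and (i), respectively.
The values $q=1$ and $q=2$ in (\ref{cuts}) give
the corresponding bounds on $\lambda_{oc}(G)$ and $\lambda_c(G)$.
Thus the four sharp thresholds of \cite{Fu} all come from the one degree sum $\sigma$.

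\begin{thebibliography}{9}
\bibitem{AJ}
R.~E.~L.~Aldred and B.~Jackson,
Edge proximity conditions for extendability in cubic bipartite graphs,
\textit{J. Graph Theory} \textbf{55} (2007), 112--120.

\bibitem{AJP}
R.~E.~L.~Aldred, B.~Jackson and M.~D.~Plummer,
Edge proximity conditions for extendability in regular bipartite graphs,
\textit{J. Graph Theory} (2023), doi:10.1002/jgt.22961.

\bibitem{Fu}
J.~Fujisawa,
Distance restricted matching extensions in regular non-bipartite graphs,
arXiv:2508.04507 (2025).

\bibitem{LP}
L.~Lov\'asz and M.~D.~Plummer,
\textit{Matching Theory},
Annals of Discrete Mathematics 29, North-Holland, 1986.

\bibitem{LR}
R.~Luko\v{t}ka and E.~Rollov\'a,
Perfect matchings in highly cyclically connected regular graphs,
arXiv:1709.08891.

\bibitem{Pl}
M.~D.~Plummer,
Matching extension in regular graphs,
in: \textit{Graph Theory, Combinatorics, Algorithms, and Applications},
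SIAM, 1991.

\bibitem{Tu}
W.~T.~Tutte,
The factorization of linear graphs,
\textit{J. London Math. Soc.} \textbf{22} (1947), 107--111.
\end{thebibliography}
\end{document}
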